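# A SHORT PROOF OF SUPERDIFFUSIVITY FOR A BROWNIAN POLYMER IN A GAUSSIAN ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

We consider a one-dimensional Brownian polymer in a Gaussian environment which is white in time and homogeneous in space. We give a short proof of the theorem of Bezerra, Tindel and Viens that its wandering exponent is at least $3/5$ at every temperature. The proof consists of two applications of the Cameron–Martin formula, whose effects cancel, followed by an integration over one real parameter. It also shows that the averaged probability of staying within distance $L$ of the origin up to time $t$ is at most $CLt^{-3/5}$.

**1. Introduction.** The model studied in this note is built from two independent objects. The first is a standard Brownian motion $b$ started at $0$, with law $P_b$ and expectation $E_b$. The second is the environment, a centered Gaussian field $W$ on $\mathbb R_+\times\mathbb R$, with law $\mathbf P$, expectation $\mathbf E$ and covariance

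$$\mathbf E[W(t,x)W(s,y)]=(t\wedge s)\,Q(x-y).\tag{1.1}$$

As in [2], the function $Q$ is the Fourier transform of a nonzero finite positive measure, so it is bounded and continuous. Given an inverse temperature $\beta>0$, the polymer measure at time $t$ is

$$dG_t(b)=\frac{e^{\beta H_t(b)}}{E_b[e^{\beta H_t(b)}]}\,dP_b(b),\qquad H_t(b)=\int_0^tW(ds,b_s).\tag{1.2}$$

Our $H_t$ is the quantity called $-H_t$ in [2]. We write $\langle\cdot\rangle_t$ for expectation under $G_t$.

This model was introduced by Rovira and Tindel [8]. Its *wandering exponent* is, informally, the number $\alpha$ such that $\sup_{s\le t}|b_s|$ has order $t^\alpha$ under $G_t$. The conjectured value is $2/3$, and the bound $\alpha\le 3/4$ is known (see [6] and [4]). The lower bound $3/5$ was obtained by Licea, Newman and Piza [5] in first-passage percolation, and by Petermann [7] for a Gaussian random walk in a Gaussian potential. Bezerra, Tindel and Viens [2] adapted Petermann's method to (1.2). We will prove their result, in the following quantitative form.

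THEOREM 1.1. *Let $\beta>0$. Suppose that $Q$ is symmetric, positive and decreasing on $\mathbb R_+$, and that $Q(x)=O(|x|^{-3-\theta})$ at infinity for some $\theta>0$. Then there is a constant $C=C(\beta,Q)$ such that, for all $\varepsilon>0$ and $t\ge1$,*

$$\mathbf P\left[\frac1{t^{3/5-\varepsilon}}\Big\langle\sup_{s\le t}|b_s|\Big\rangle_t\ge1\right]\ge 1-Ct^{-\varepsilon}.\tag{1.3}$$

*In particular, this probability tends to $1$ as $t\to\infty$.*

The simplest earlier proof we know of is due to Lacoin [4, Section 4], who replaced the covariance matrix analysis of [2, 7] by a change of measure on the environment. All three proofs compare the partition functions of a finite family of boxes. They bound the Girsanov cost of moving the path from one box to another, use symmetry to show that the central box is seldom the best, and prove that the environment creates energy gaps between boxes which exceed that cost.

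In the proof below, the Girsanov density is cancelled instead of being bounded. Translating the path by a parabola amounts to adding a linear potential. On a bounded window, a linear potential can be produced, up to a negligible error, by a Cameron–Martin shift of $W$. This gives a direct comparison between the averaged probability of a tube and that of each of its translates, and it only remains to integrate over the translation. We need no family of boxes, no ranking of partition functions and no estimate of an energy gap.

Several ingredients come from earlier work. Translating the path and using the invariance of $W$ is the starting point of [2, 7], and we owe to [4] the use of a change of measure on $W$ in this problem. The exact equivalence between a translation and a linear potential is the *statistical tilt symmetry* of the physics literature [9]. Dembin, Elboim, Hadas and Peled [3] also use exact shift identities and perturbations of the disorder to prove delocalization for ground states of related models. Our contribution is the cancellation just described, together with the averaging argument that it permits.

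Section 2 collects two standard Gaussian facts. Section 3 reduces the theorem to a small ball estimate. Sections 4 and 5 construct the shifts of the environment and of the path. Section 6 combines them, and ends with an extension to integrable $Q$.

**2. Preliminaries; the partition function; Gaussian shifts.** Fix $t>0$, and write $H=H_t$ and $\|b\|=\sup_{s\le t}|b_s|$. For any continuous path $b$ on $[0,t]$, the variable $H(b)$ is the $L^2(\mathbf P)$ limit of the Riemann sums $\sum_i[W(s_{i+1},b_{s_i})-W(s_i,b_{s_i})]$. Thus $H$ is a centered Gaussian field with

$$\mathbf E[H(b)H(b')]=\int_0^tQ(b_s-b'_s)\,ds,\tag{2.1}$$

and its value at the constant path $x$ is $W(t,x)$. Since $H$ is continuous in $L^2(\mathbf P)$, we may take a jointly measurable version. For a Borel set $A$ of paths, put

$$Z(A)=E_b[\mathbf 1_A\,e^{\beta H(b)}].$$

This is almost surely finite, because $\mathbf E Z(A)\le e^{\beta^2tQ(0)/2}$.

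The first fact we need is that, for a measurable field $X$, the joint law of integrals of the form $E_b[\mathbf 1_Ae^{X(b)}]$ depends only on the finite-dimensional distributions of $X$. Indeed, these integrals are almost sure limits of empirical averages over independent Brownian paths.

The second is the Cameron–Martin formula (see [1, Chapter 14]), which can be checked by comparing Laplace transforms.

(CM) *Let a field $X=(X_i)$ and a real variable $\zeta$ be jointly Gaussian and centered, and let $m_i=\operatorname{Cov}(\zeta,X_i)$. If the underlying probability is weighted by $e^{\zeta-\operatorname{Var}(\zeta)/2}$, then $X$ acquires the finite-dimensional distributions that $X+m$ had originally.*

**3. Discussion of hypothesis; strategy of proof.** We will only use the following consequence of the assumptions of Theorem 1.1.

HYPOTHESIS 3.1. *The function $Q$ is nonnegative, and*

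$$q:=\int_{\mathbb R}Q(x)\,dx\in(0,\infty),\qquad \mu:=\frac1q\int_{\mathbb R}|x|\,Q(x)\,dx<\infty.$$

The theorem rests on one inequality.

LEMMA 3.2. *Under Hypothesis 3.1, for all $t,L,R>0$,*

$$\mathbf E\,G_t(\|b\|\le L)\le\frac{4L}R\exp\left(\frac{2\mu R}t+\frac{R^5}{\beta^2q\,t^3}\right).\tag{3.1}$$

The term $R^5/t^3$, which is responsible for the exponent $3/5$, can be understood as follows. A force of order $R/t^2$ moves the path by a distance $R$ in time $t$. The corresponding linear potential, on a window of width $R$ and duration $t$, has squared Cameron–Martin norm of order $(R/t^2)^2R^3t=R^5/t^3$.

PROOF OF THEOREM 1.1. For $t\ge1$, choose $R=t^{3/5}$ in (3.1). This gives

$$\mathbf E\,G_t(\|b\|\le L)\le C_0Lt^{-3/5},\qquad C_0=4e^{2\mu+1/(\beta^2q)}.\tag{3.2}$$

If $\langle\|b\|\rangle_t<r$, then $G_t(\|b\|\le2r)\ge1/2$ by Markov's inequality. Hence

$$\mathbf P\big[\langle\|b\|\rangle_t<r\big]\le2\,\mathbf E\,G_t(\|b\|\le2r)\le4C_0\,r\,t^{-3/5}.\tag{3.3}$$

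Now take $r=t^{3/5-\varepsilon}$. $\square$

For a polymer started at $x$, homogeneity of $W$ gives (3.3) with $r+|x|$ in place of $r$ on the right. The limit in Theorem 1.1 therefore holds for every starting point.

**4. A covariance computation.** The linear potential we will use is

$$Y(b)=\frac2{t^2}\int_0^tb_s\,ds.$$

We first show that, on bounded paths, $Y$ is close to a Cameron–Martin shift of $\beta H$.

PROPOSITION 4.1. *For every $R>0$, there is a centered variable $\xi$, jointly Gaussian with $H$, such that $m(b):=\beta\,\mathbf E[\xi H(b)]$ satisfies*

$$\sup_{\|b\|\le R}|m(b)-Y(b)|\le\frac{2\mu}t,\qquad\text{and}\qquad\mathbf E[\xi^2]\le\frac{16R^3}{3\beta^2q\,t^3}.\tag{4.1}$$

PROOF. Let $g(x)=\operatorname{sgn}(x)\min\{|x|,(2R-|x|)_+\}$. This function is $1$-Lipschitz, equals $x$ on $[-R,R]$, and has $\int g^2=4R^3/3$. Set

$$\xi=\frac2{\beta q\,t^2}\int_{\mathbb R}g(x)W(t,x)\,dx.$$

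By (2.1), $m(b)=2t^{-2}\int_0^tq^{-1}(Q*g)(b_s)\,ds$. The Lipschitz property gives $|q^{-1}Q*g-g|\le\mu$ everywhere, and the first bound follows. For the second, use (1.1) and $2g(x)g(y)\le g(x)^2+g(y)^2$:

$$\mathbf E[\xi^2]=\frac4{\beta^2q^2t^3}\iint g(x)g(y)Q(x-y)\,dx\,dy\le\frac4{\beta^2q\,t^3}\int g^2.\qquad\square$$

**5. Application of the Cameron–Martin formula to the path.** The covariance of $Y$ with the Brownian path is the parabola

$$p_s:=E_b[Y(b)\,b_s]=\frac2{t^2}\int_0^t(r\wedge s)\,dr=\frac{2s}t-\frac{s^2}{t^2},\qquad 0\le s\le t.$$

Note that $\|p\|=p_t=1$. For $a\in\mathbb R$, define $H^a(b)=H(b-ap)$.

PROPOSITION 5.1. *The fields $H^a$ and $H$ have the same finite-dimensional distributions. Moreover, there is a constant $c_a>0$ such that, for every Borel set $A$ of paths,*

$$Z(A)=c_a\,E_b\big[\mathbf 1_{A+ap}\,e^{\beta H^a(b)+aY(b)}\big].\tag{5.1}$$

PROOF. The covariance (2.1) is unchanged when $ap$ is subtracted from both paths, which proves the first claim. Next, (CM) with $X=b$ and $\zeta=aY$ gives

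$$E_b[F(b+ap)]=c_a\,E_b[F(b)e^{aY(b)}],\qquad c_a=e^{-a^2E_b[Y^2]/2},$$

for every Borel $F\ge0$. Apply this to $F=\mathbf 1_{A+ap}\,e^{\beta H^a}$. $\square$

**6. Proof of Lemma 3.2.** We may assume $L\le R/2$, since otherwise the right-hand side of (3.1) exceeds $1$. Set

$$T=\{\|b\|\le L\},\qquad B=\{\|b\|\le R\}.$$

For $|a|\le R/2$ we have $T+ap\subset B$. Given a field $X$, write

$$\Gamma_a(X)=\frac{E_b[\mathbf 1_{T+ap}\,e^{X(b)}]}{E_b[\mathbf 1_B\,e^{X(b)}]}.$$

*Step 1: translating the path.* Bound the total partition function from below by $Z(B-ap)$, and apply (5.1) to both $T$ and $B-ap$. The constant $c_a$ cancels, so that

$$G_t(T)\le\frac{Z(T)}{Z(B-ap)}=\Gamma_a(\beta H^a+aY).$$

Since $H^a$ is distributed as $H$, we get

$$\mathbf E\,G_t(T)\le\mathbf E\,\Gamma_a(\beta H+aY).\tag{6.1}$$

*Step 2: shifting the environment.* Take $\xi$ and $m$ from Proposition 4.1. On $B$ we have $|aY-am|\le\mu R/t$, whence

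$$\Gamma_a(\beta H+aY)\le e^{2\mu R/t}\,\Gamma_a(\beta H+am).$$

By (CM) with $X=\beta H$ and $\zeta=a\xi$,

$$\mathbf E\,\Gamma_a(\beta H+am)=\mathbf E\big[\Gamma_a(\beta H)\,e^{a\xi-a^2\mathbf E[\xi^2]/2}\big].$$

Together with (6.1), this shows that for every $|a|\le R/2$,

$$\mathbf E\,G_t(T)\le e^{2\mu R/t}\,\mathbf E\big[\Gamma_a(\beta H)\,e^{R|\xi|/2}\big].\tag{6.2}$$

*Step 3: integrating over $a$.* A path $b$ can lie in $T+ap$ only if $|b_t-a|\le L$. Since $\Gamma_a(\beta H)=G_t(T+ap\mid B)$, Fubini's theorem gives

$$\int_{-R/2}^{R/2}\Gamma_a(\beta H)\,da\le2L.$$

Integrating (6.2) over $a\in[-R/2,R/2]$, we obtain

$$R\;\mathbf E\,G_t(T)\le2L\,e^{2\mu R/t}\,\mathbf E\,e^{R|\xi|/2}\le4L\exp\left(\frac{2\mu R}t+\frac{R^2\,\mathbf E[\xi^2]}8\right).$$

The variance bound in (4.1) now yields (3.1). This proves Lemma 3.2, and with it Theorem 1.1. $\square$

We close by discussing weaker assumptions on $Q$. Hypothesis 3.1 already covers the decay rates $|x|^{-5/2-\vartheta}$, $0<\vartheta<1/2$, for which [2, Corollary 7.3] gives an exponent smaller than $3/5$. The first moment condition can also be removed.

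COROLLARY 6.1. *Suppose only that $Q$ is nonnegative and integrable. Then (3.2) holds for all $t\ge1$ and $L>0$ with some constant $C_0=C_0(\beta,Q)$. Consequently, so does (1.3).*

PROOF. Only Proposition 4.1 has to be modified. Let $\hat Q(u)=\int e^{iux}Q(x)\,dx$, and choose $\delta>0$ such that $\hat Q\ge q/2$ on $[-\delta,\delta]$. Let $K$ be the probability density proportional to $x^{-4}\sin^4(\delta x/4)$. Then $\mu':=\int|x|K(x)\,dx$ is finite, and $\hat K$ vanishes outside $[-\delta,\delta]$.

Define a real function $f\in L^2(\mathbb R)$ by $\hat f=q\,\hat g\hat K/\hat Q$ on $[-\delta,\delta]$ and $\hat f=0$ elsewhere. Then

$$\int f^2\le4\int g^2,\qquad q^{-1}Q*f=K*g,\qquad|K*g-g|\le\mu'.$$

Replace $g$ by $f$ in the definition of $\xi$. The integral converges in $L^2(\mathbf P)$, by the variance estimate in the proof of Proposition 4.1. That proof then gives (4.1), with $\mu'$ in place of $\mu$ and with the variance bound multiplied by $4$. Steps 1–3 are unchanged, and we conclude by taking $R=t^{3/5}$. $\square$

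With $L=\varepsilon t^{3/5}$, Corollary 6.1 recovers the statement of [4, Theorem 1.6] for integrable $Q$ in dimension one, with an error that is linear in $\varepsilon$ and uniform in $t\ge1$.
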